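\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lca}{lca}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Harmonic Barrier in the Metric Ramsey Problem for Ultrametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear Dvoretzky theorem is proved by finding, inside an arbitrary $n$-point metric space, a large subset that is close to an ultrametric. Naor and Tao showed that distortion $D$ can always be achieved on $n^{1-2e/D}$ points, and asked for the best constant in the exponent. For every $D>2$ we construct explicit metric spaces in which no subset of more than $n^{1-H(2/D)+o(1)}$ points embeds with distortion $D$ into an ultrametric, or even into a tree. Here $H(a)=\int_0^1\frac{1-t^a}{1-t}\,dt$ is the harmonic number of order $a$. Consequently the constant of Naor and Tao lies between $\pi^2/3$ and $2e$, and at every distortion the ultrametric Ramsey exponent is strictly smaller than $1-2/D$.
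\end{abstract}

\section{Introduction}

A metric space $(S,d)$ is said to {\em $D$-embed} into a metric space $(Y,d_Y)$ if there are a map $f:S\to Y$ and a number $\lambda>0$ such that
\[
d(x,y)\le \lambda\, d_Y(f(x),f(y))\le D\,d(x,y)\qquad (x,y\in S).
\]
An {\em ultrametric} is a metric $u$ with $u(x,z)\le\max\{u(x,y),u(y,z)\}$ for all $x,y,z$. Let $\theta(D)$ be the supremum of those $\theta$ for which every sufficiently large $n$-point metric space has a subset of size at least $n^\theta$ that $D$-embeds into an ultrametric.

The metric Ramsey problem of Bourgain, Figiel and Milman \cite{bfm} asks for large, nearly Euclidean subsets of finite metric spaces. Bartal, Linial, Mendel and Naor \cite{blmn1} proved that subsets of polynomial size exist at every distortion $D>2$. In a companion note \cite{blmn2} they showed that the standard tool of the subject, embedding by distances to subsets, cannot give their bounds. The tool that works is the ultrametric. Finite ultrametrics are isometric to subsets of $\ell_2$, and the theorem of \cite{blmn1} as well as its later improvements and extensions \cite{mn,nt,mendel} all produce ultrametric subsets. The limitations of this tool are measured by $\theta(D)$.

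Mendel and Naor \cite{mn} proved that $1-\theta(D)=O(1/D)$. The best published constant is due to Naor and Tao:

\begin{theorem}[\cite{nt}]\label{thm:nt}
For $D>2$, let $\theta\in(0,1)$ be the solution of $(1-\theta)\theta^{\theta/(1-\theta)}=2/D$. Then $\theta(D)\ge\theta\ge 1-2e/D$.
\end{theorem}

Naor and Tao asked for the value of $\limsup_{D\to\infty}D(1-\theta(D))$, and whether $\theta(D)$ tends to $0$ as $D$ decreases to $2$. The upper bounds in the literature, from \cite{bbm} and \cite{blmn1}, have the form $\theta(D)\le 1-c/D$ for some absolute constant $c>0$. A natural guess is $c=2$. As explained in \cite{mn,nt}, ultrametric subsets are closely tied to approximate distance oracles, and the oracles of Thorup and Zwick \cite{tz} achieve stretch $D$ with space about $n^{1+2/D}$.

We show that this guess is wrong at every distortion. For $a\in[0,1]$ put
\[
H(a)=\int_0^1\frac{1-t^a}{1-t}\,dt=\sum_{j=1}^\infty\left(\frac1j-\frac1{j+a}\right).
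\]
This function is increasing and strictly concave, with $H(0)=0$, $H(1)=1$, $H'(0)=\pi^2/6$ and $H'(1)=\pi^2/6-1$. In particular $H(a)>a$ for $0<a<1$.

\begin{theorem}\label{thm:main}
For every $D>2$ and $\eta>0$ there are arbitrarily large finite metric spaces $X$, with aspect ratio bounded in terms of $D$ and $\eta$, in which every subset that $D$-embeds into an ultrametric has at most $|X|^{1-H(2/D)+\eta}$ points. Hence
\[
\theta(D)\le 1-H(2/D)<1-\frac2D .
\]
\end{theorem}

The aspect ratio is the diameter divided by the smallest nonzero distance. Theorems~\ref{thm:nt} and~\ref{thm:main} together give
\[
\frac{\pi^2}{3}\le\liminf_{D\to\infty}D(1-\theta(D))\le\limsup_{D\to\infty}D(1-\theta(D))\le 2e,
\]
so the constant of Theorem~\ref{thm:nt} is optimal to within a factor of $1.66$. At $D=4$ they give $0.22<\theta(4)\le 2\ln2-1<0.39$. Near the phase transition, Theorem~\ref{thm:main} gives
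\[
\theta(2+\e)\le\left(\frac{\pi^2}{12}-\frac12+o(1)\right)\e .
\]
We do not determine the exact constant, and our upper bound does not apply to embeddings into Hilbert space. The last section comments on both points and extends Theorem~\ref{thm:main} to tree metrics.

\section{The Construction}

Our space is a set of words, $X=Q^\Omega$. Its metric is built from two structures, one on the positions and one on the letters.

\begin{itemize}
\item The set of positions is the grid $\Omega=\{1,\dots,b\}^N$, with the coordinatewise order and the uniform probability measure $\mu$. An {\em up-set} is a set $U\subseteq\Omega$ such that $\omega\in U$ and $\omega'\ge\omega$ imply $\omega'\in U$. Given a parameter $L\ge1$, the {\em length} of an up-set is
\[
\ell(U)=\min\{-\ln(1-\mu(U)),\,L\}.
\]
The inequality of Harris \cite{harris} (see \cite{fkg} for products of chains) states that $\mu(U\cap V)\ge\mu(U)\mu(V)$ for up-sets $U,V$. Equivalently, $1-\mu(U\cup V)\ge(1-\mu(U))(1-\mu(V))$. It follows that
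\begin{equation}\label{eq:sub}
\ell(U\cup V)\le\ell(U)+\ell(V).
\end{equation}
Also, $\ell$ is monotone, $\ell(\emptyset)=0$, and $\ell(U)\ge b^{-N}$ if $U\neq\emptyset$. We write $\U$ for the family of nonempty up-sets.

\item The alphabet $Q$ is a finite set with a symmetric and reflexive relation $\sim_\alpha$ for each label $\alpha\in\U\cup\{0\}$. These relations are supplied by Lemma~\ref{lem:alphabet}. Two words $x,y\in X$ are called {\em $\alpha$-related} if $x_\omega\sim_\alpha y_\omega$ for all $\omega\in\Omega$.
\end{itemize}

For $x,y\in X$ let $\supp(x,y)=\{\omega;\ x_\omega\ne y_\omega\}$. For $A\subseteq\Omega$ let $A^\uparrow$ be the smallest up-set containing $A$. Put
\[
\rho(x,y)=\ell\bigl(\supp(x,y)^\uparrow\bigr).
\]
Join every two distinct words $x,y$ by a {\em long edge} of length $2\rho(x,y)$. In addition, for each $E\in\U$, join them by an {\em $E$-edge} of length $\ell(E)$ if $\supp(x,y)\subseteq E$ and $x,y$ are $E$-related. Let $d$ be the shortest path metric of this multigraph. Then $d\le2\rho$, and all nonzero distances lie in $[b^{-N},2L]$.

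The proof runs as follows. The alphabet is chosen so that every large set of words contains an $\alpha$-related pair, for each label $\alpha$, while $0$-related pairs gain nothing from the short edges (Lemmas~\ref{lem:alphabet} and~\ref{lem:far}). Thus every large set contains pairs at distance $2\rho$, and also pairs at distance at most $\rho$. This accounts for the $2$ in $H(2/D)$.

Now let $S\subseteq X$ be close to an ultrametric. The pairs at distance $2\rho$ force its clusters of diameter $2t$ to vary, essentially, only on an up-set $U(t)$ of length at most $t$ (Lemma~\ref{lem:clusters}). The pairs at distance $\rho$ then show that a word of $S$ can be almost recovered after a set $K$ of positions is erased, provided that $K\cap U(t)$ lies in an up-set of length $2t/D$ at every scale $t$ (Lemma~\ref{lem:erase}). So $|S|$ is at most about $|X|^{1-\mu(K)}$.

It remains to find a large $K$. An up-set of length $t$ has measure only $1-e^{-t}$, whereas a sparse piece of it has length roughly equal to its measure. We can therefore afford to erase a proportion $(1-e^{-2t/D})/(1-e^{-t})$ of the positions that enter at scale $t$. This is more than $2/D$, and summing over the scales produces the harmonic number (Lemma~\ref{lem:harmonic}).

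\subsubsection*{The parameters:}

\begin{enumerate}
\item Fix $D>2$ and $\gamma\in(0,1)$. Put $a=2/D$ and $\delta=\gamma(1-e^{-a\gamma})/3$. Note that $\delta\le\gamma/3$.
\item Choose an integer $r$ so large that $L=r\delta$ satisfies $L\ge1$ and $e^{-L}\le\delta$. Choose integers $b\ge1/\delta$ and $N\ge r^3/\delta^2$. This fixes $\Omega$, $\U$ and $\ell$.
\item Put $s=\lceil 2Lb^N\rceil$ and $\beta=\gamma/(2r)$. Every shortest path in $X$ has at most $s$ edges.
\item Take $Q$ from Lemma~\ref{lem:alphabet}, applied with $J=\U\cup\{0\}$ and with these values of $s$ and $\beta$. Take it so large that $|X|^\gamma\ge 2^{r|\Omega|}$, and write $q=|X|^\beta$.
\end{enumerate}

We begin with the alphabet. Part (b) of the next lemma is proved by the polynomial method of Frankl and Wilson \cite{fw}, in the form of Haemers' rank bound \cite{haemers}. The idea of using different primes for different graphs on the same vertex set appears in Alon \cite{alon} and in Lubetzky and Stav \cite{ls}. Colorings that avoid a fixed pattern, although no set of polynomial size misses a color, were recently obtained by Hajebi \cite{hajebi} in his disproof of the multicolor Erd\H{o}s--Hajnal conjecture. Here we need to exclude all short rainbow cycles at once, and we need the property to pass to words.

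\begin{lemma}\label{lem:alphabet}
Let $J$ be a finite set, $s\ge1$ an integer, and $\beta>0$. There are arbitrarily large finite sets $Q$, with symmetric and reflexive relations $(\sim_\alpha)_{\alpha\in J}$, such that:
\begin{itemize}
\item[(a)] There is no rainbow cycle of length $l$ with $1\le l\le s+1$. A rainbow cycle is a sequence $z_0,z_1,\dots,z_l=z_0$ in $Q$, together with pairwise distinct labels $\alpha_1,\dots,\alpha_l$, such that $z_{k-1}\ne z_k$ and $z_{k-1}\sim_{\alpha_k}z_k$ for all $k$.
\item[(b)] For every finite set $\Omega$ and every $\alpha\in J$, any subset of $Q^\Omega$ with more than $|Q^\Omega|^\beta$ elements contains two distinct $\alpha$-related words.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be a large integer. By the prime number theorem we can choose distinct primes $(p_\alpha)_{\alpha\in J}$ in the interval $(\sqrt m,2\sqrt m\,]$. Let $Q_0=\{0,1\}$, with all pairs related under every $\sim_\alpha$. For $t\ge1$ let $Q_t=(Q_{t-1})^m$, and for $x,y\in Q_t$ declare that $x\sim_\alpha y$ if
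\[
x_i\sim_\alpha y_i\ \text{ for all } i\le m,\qquad\text{and}\qquad p_\alpha\ \text{ divides }\ B(x,y)=|\{i;\ x_i\ne y_i\}|.
\]
We take $Q=Q_s$.

To prove (a), we show by induction that $Q_t$ has no rainbow cycle of length at most $t+1$. Length $1$ is always impossible, and this settles $t=0$. Suppose that $t\ge1$ and that $Q_t$ has a rainbow cycle of length $l$, where $2\le l\le t+1$. Fix a coordinate $i\le m$. If some steps of the cycle change this coordinate, then these steps project to a rainbow cycle in $Q_{t-1}$. By induction there are at least $t+1\ge l$ of them. So each coordinate is changed by all of the steps or by none. Hence $B(z_{k-1},z_k)$ does not depend on $k$. Its common value lies in $\{1,\dots,m\}$ and is divisible by $p_{\alpha_1}p_{\alpha_2}>m$, a contradiction.

To prove (b), fix $\alpha$ and write $p=p_\alpha$. Let $A_t$ be the $0$--$1$ matrix of the relation $\sim_\alpha$ on $Q_t$, regarded as a matrix over $\F_p$. By Fermat's little theorem,
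\[
A_t(x,y)=\bigl(1-B(x,y)^{p-1}\bigr)\prod_{i=1}^mA_{t-1}(x_i,y_i).
\]
Since $B(x,y)=m-\sum_{i\le m}\sum_{c\in Q_{t-1}}\mathbf 1_{\{x_i=c\}}\mathbf 1_{\{y_i=c\}}$, the matrix $B$ has rank at most $1+m|Q_{t-1}|$. Rank is submultiplicative under entrywise products. So the matrix with entries $1-B(x,y)^{p-1}$ has rank at most
\[
1+(1+m|Q_{t-1}|)^{p-1}\le(2m|Q_{t-1}|)^p\le|Q_{t-1}|^{p(2+\log_2m)}\le|Q_t|^{\sigma},
\qquad \sigma=\frac{2(2+\log_2m)}{\sqrt m}.
\]
Therefore $\rank A_t\le|Q_t|^\sigma(\rank A_{t-1})^m$. As $\rank A_0=1$, induction gives $\rank A_t\le|Q_t|^{t\sigma}$. For large $m$ we have $s\sigma\le\beta$.

The matrix of the relation ``$\alpha$-related'' on $Q^\Omega$ is the $|\Omega|$-th tensor power of $A_s$, so its rank is at most $|Q^\Omega|^\beta$. A set with no two distinct $\alpha$-related words spans an identity submatrix, and (b) follows. Finally, $|Q|\to\infty$ as $m\to\infty$.
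\end{proof}

The next two lemmas control the sets of small diameter in $X$. They use the label $0$, which is carried by no edge.

\begin{lemma}\label{lem:far}
If $x,y\in X$ are $0$-related, then $d(x,y)=2\rho(x,y)$.
\end{lemma}

\begin{proof}
We may assume that $x\ne y$. Fix a shortest path $P$ from $x$ to $y$. Let $W$ be the union of the following up-sets:
\begin{itemize}
\item the set $\supp(z,z')^\uparrow$, for each long edge $zz'$ of $P$;
\item each $E\in\U$ such that $P$ contains at least two $E$-edges.
\end{itemize}
Each of these sets accounts for at least twice its own length in $P$, and no edge is counted twice. By \eqref{eq:sub}, $\ell(W)\le d(x,y)/2$.

Suppose that $\omega\in\supp(x,y)\setminus W$. An edge of $P$ that changes position $\omega$ cannot be long. So it is an $E$-edge with $\omega\in E$, and it is the only $E$-edge of $P$. These edges thus give a walk from $x_\omega$ to $y_\omega$ in $Q$, with at most $s$ steps and with pairwise distinct labels from $\U$. Since $y_\omega\ne x_\omega$ and $y_\omega\sim_0x_\omega$, the walk closes to a rainbow cycle of length at most $s+1$. This contradicts Lemma~\ref{lem:alphabet}(a).

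Hence $\supp(x,y)\subseteq W$. As $W$ is an up-set, $\rho(x,y)\le\ell(W)\le d(x,y)/2$. The reverse inequality is given by the long edge $xy$.
\end{proof}

\begin{lemma}\label{lem:clusters}
Let $t>0$, and let $S\subseteq X$ be partitioned into classes of diameter at most $2t$. Then there are an up-set $W$ with $\ell(W)\le t$ and a subset $S'\subseteq S$ with $|S'|\ge|S|/(2^{|\Omega|}q)$, such that $\supp(x,y)\subseteq W$ whenever $x,y\in S'$ lie in the same class.
\end{lemma}

\begin{proof}
In a class $C$, choose a maximal subset $Z$ in which every two distinct points satisfy $\rho>t$. By Lemma~\ref{lem:far}, no two distinct points of $Z$ are $0$-related. So $|Z|\le q$ by Lemma~\ref{lem:alphabet}(b). By maximality, every $x\in C$ has $\rho(x,z)\le t$ for some $z\in Z$. Hence there is a point $z_C$ such that at least $|C|/q$ points $x\in C$ satisfy $\rho(x,z_C)\le t$. Keep only these points, in every class.

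Assign to each remaining point $x\in C$ the up-set $\supp(x,z_C)^\uparrow$, which has length at most $t$. Let $W$ be the most frequent up-set, and let $S'$ consist of the points to which it is assigned. Two points of $S'\cap C$ both agree with $z_C$ outside $W$.
\end{proof}

We now choose the positions to be erased. This step concerns only the grid $\Omega$. Its point is that a single set $K$ serves all the scales.

\begin{lemma}\label{lem:harmonic}
Let $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_r=\Omega$ be up-sets with $\ell(U_j)\le j\delta$ for all $j$. Then there is a set $K\subseteq\Omega$ such that $\mu(K)\ge H(a)-4\gamma$ and
\begin{equation}\label{eq:cheap}
\ell\bigl((K\cap U_j)^\uparrow\bigr)\le a(j-1)\delta\qquad(1\le j\le r).
\end{equation}
\end{lemma}

\begin{proof}
Write $F_j=\mu(U_j)$. For $j<r$ we have $j\delta<L$, and therefore $F_j\le1-e^{-j\delta}$. Also $F_r=1\le1-e^{-r\delta}+\delta$.

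We first find a coordinate of the grid that is nearly independent of all the sets $U_j$. For $i\le N$ let $g_{j,i}=\E[\mathbf 1_{U_j}\mid\omega_i]-F_j$. For fixed $j$, these functions are the projections of $\mathbf 1_{U_j}$ onto $N$ mutually orthogonal subspaces of $L_2(\mu)$. Hence $\sum_i\|g_{j,i}\|_2^2\le1$. So there is an index $i$ with $\sum_{j=1}^r\|g_{j,i}\|_2^2\le r/N\le(\delta/r)^2$. Fix this $i$. If a set $V\subseteq\Omega$ depends only on $\omega_i$, then
\begin{equation}\label{eq:indep}
|\mu(U_j\cap V)-F_j\,\mu(V)|=|\E[g_{j,i}\mathbf 1_V]|\le\delta/r\qquad(0\le j\le r).
\end{equation}

For $t>0$ put
\[
\kappa(t)=\frac{1-e^{-at}}{1-e^{-t}} .
\]
This is the slope of the chord of the concave function $v\mapsto v^a$ over $[e^{-t},1]$. Thus $\kappa$ is increasing, and $0<\kappa<1$. The substitution $v=e^{-t}$ gives $\int_0^\infty\kappa(t)e^{-t}\,dt=H(a)$.

Let $k_j=0$ if $j\delta<\gamma$, and let $k_j=(1-\gamma)\kappa(j\delta)$ otherwise. Then $0=k_0\le k_1\le\dots\le k_r<1$. Define
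\[
V_j=\{\omega;\ \omega_i>b-\lfloor bk_j\rfloor\},\qquad
K=\bigcup_{j=1}^r\,(U_j\setminus U_{j-1})\cap V_j .
\]
The sets $V_j$ are up-sets, they increase with $j$, and $k_j-\delta\le\mu(V_j)\le k_j$. In particular $K\cap U_j$ is contained in the up-set $U_j\cap V_j$.

If $j\delta<\gamma$, this up-set is empty and \eqref{eq:cheap} holds. If $j\delta\ge\gamma$, then $\gamma(1-e^{-aj\delta})\ge3\delta$. By \eqref{eq:indep},
\begin{align*}
\mu(U_j\cap V_j)&\le k_jF_j+\delta\le(1-\gamma)(1-e^{-aj\delta})+2\delta\\
&\le1-e^{-aj\delta}-\delta\le1-e^{-a(j-1)\delta}.
\end{align*}
This proves \eqref{eq:cheap}.

It remains to estimate $\mu(K)$. By \eqref{eq:indep},
\[
\mu(K)\ge\sum_{j=1}^r(F_j-F_{j-1})\mu(V_j)-2\delta\ge\sum_{j=1}^rk_j(F_j-F_{j-1})-3\delta .
\]
Summing by parts twice, and using $F_0=k_0=0$ and $F_r=1$, we get
\begin{align*}
\sum_{j=1}^rk_j(F_j-F_{j-1})&=\sum_{j=1}^r(k_j-k_{j-1})(1-F_{j-1})
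\ge\sum_{j=1}^r(k_j-k_{j-1})e^{-(j-1)\delta}\\
&\ge\sum_{j=1}^rk_j\int_{(j-1)\delta}^{j\delta}e^{-t}\,dt
\ge(1-\gamma)\int_\gamma^L\kappa(t)e^{-t}\,dt .
\end{align*}
The last expression is at least $H(a)-2\gamma-e^{-L}$. Altogether, $\mu(K)\ge H(a)-2\gamma-4\delta\ge H(a)-4\gamma$.
\end{proof}

Our last lemma is a multiscale form of the puncturing argument behind the Singleton bound for codes. It is here that the short edges are used.

\begin{lemma}\label{lem:erase}
Let $S\subseteq X$, and let $u$ be an ultrametric on $S$ with $d\le u\le Dd$. Then
\[
|S|\le|X|^{1-H(a)+6\gamma}.
\]
\end{lemma}

\begin{proof}
For $0\le j<r$ write $x\equiv_jy$ if $u(x,y)\le2j\delta$, and let $x\equiv_ry$ for all $x,y\in S$. Since $u$ is an ultrametric, these are equivalence relations. Each of them refines the next, and $\equiv_0$ is equality. For $j<r$, the classes of $\equiv_j$ have $d$-diameter at most $2j\delta$.

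Apply Lemma~\ref{lem:clusters} with $t=j\delta$ for $j=1,\dots,r-1$ in turn, each time to the subset left by the previous application. We obtain up-sets $W_j$ with $\ell(W_j)\le j\delta$, and a set $S'\subseteq S$ with
\[
|S'|\ge|S|\big/(2^{|\Omega|}q)^{r},
\]
such that $\supp(x,y)\subseteq W_j$ whenever $x,y\in S'$ and $x\equiv_jy$. Put $U_0=\emptyset$, $U_r=\Omega$, and $U_j=W_j\cap\dots\cap W_{r-1}$ for $1\le j<r$. Then
\begin{equation}\label{eq:chain}
x,y\in S',\quad x\equiv_jy\qquad\Longrightarrow\qquad\supp(x,y)\subseteq U_j .
\end{equation}
The sets $U_j$ satisfy the hypotheses of Lemma~\ref{lem:harmonic}. Let $K$ be the set that it provides.

There are $|X|^{1-\mu(K)}$ ways to fill the positions outside $K$. So there is a set $T\subseteq S'$, all of whose words agree outside $K$, with $|T|\ge|S'|/|X|^{1-\mu(K)}$.

We claim that for $1\le j\le r$, each $\equiv_j$-class of $T$ splits into at most $q$ classes of $\equiv_{j-1}$. Otherwise, there is a set $R\subseteq T$ with $|R|>q$ whose points are pairwise $\equiv_j$-equivalent and pairwise $\equiv_{j-1}$-inequivalent. Put $E=(K\cap U_j)^\uparrow$. By \eqref{eq:chain}, $\supp(x,y)\subseteq E$ for all $x,y\in R$. Since $|R|\ge2$, this shows in particular that $E\in\U$. By Lemma~\ref{lem:alphabet}(b), two distinct points $x,y\in R$ are $E$-related, and so they are joined by an $E$-edge. By \eqref{eq:cheap},
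\[
u(x,y)\le D\,d(x,y)\le D\,\ell(E)\le Da(j-1)\delta=2(j-1)\delta .
\]
Thus $x\equiv_{j-1}y$, a contradiction.

The claim gives $|T|\le q^r$. Since $q^{2r}=|X|^\gamma$ and $2^{r|\Omega|}\le|X|^\gamma$, we conclude that
\[
|S|\le2^{r|\Omega|}q^{2r}|X|^{1-\mu(K)}\le|X|^{1-H(a)+6\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
We may assume that $\eta<1$. Carry out the construction with $\gamma=\eta/6$. The parameters $L$, $b$ and $N$ depend only on $D$ and $\eta$, and the aspect ratio of $X$ is at most $2Lb^N$. By Lemma~\ref{lem:alphabet}, $|X|$ can be made arbitrarily large.

If $S\subseteq X$ $D$-embeds into an ultrametric, then pulling this ultrametric back and rescaling it gives an ultrametric $u$ on $S$ with $d\le u\le Dd$. Lemma~\ref{lem:erase} now gives $|S|\le|X|^{1-H(2/D)+\eta}$. Letting $\eta\to0$ gives the bound on $\theta(D)$.
\end{proof}

\section{Discussion}

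Theorem~\ref{thm:main} leaves the constant of Naor and Tao in the interval $[\pi^2/3,\,2e]$, and we have no reason to think that either endpoint is the true value. Lemmas~\ref{lem:alphabet}--\ref{lem:clusters} and the proof of Lemma~\ref{lem:erase} use nothing about $\Omega$ except that $\ell$ is a monotone, subadditive function on a lattice of sets, positive on the nonempty ones. Any such function that admits a larger set $K$ in Lemma~\ref{lem:harmonic} would therefore improve the bound.

The proof of Lemma~\ref{lem:erase} relies on the transitivity of the relations $\equiv_j$, which has no counterpart in Hilbert space. We do not know whether Euclidean subsets also obey the bound $n^{1-H(2/D)+o(1)}$. If they do not, then the nonlinear Dvoretzky theorem holds with a better exponent than any argument through ultrametrics can give.

Finally, one might hope to do better by replacing ultrametrics with arbitrary weighted trees. Since our spaces have bounded aspect ratio, this does not help.

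\begin{theorem}\label{thm:trees}
Theorem~\ref{thm:main} remains true when ultrametrics are replaced by shortest path metrics of weighted trees.
\end{theorem}

\begin{proof}
Choose $D'>D$ with $H(2/D')\ge H(2/D)-\eta/3$. Let $X$ be the space constructed for Theorem~\ref{thm:main} with parameters $D'$ and $\eta/3$. Its nonzero distances lie in $[b^{-N},2L]$.

Let $S$ be a nonempty subset of $X$, identified with a set of vertices of a weighted tree whose metric $d_T$ satisfies $d\le d_T\le Dd$ on $S$. Root the tree at a point of $S$, and let $h(v)$ be the distance of a vertex $v$ from the root. On $S$ we have $0\le h\le2DL$. Put $\tau=(D'-D)b^{-N}/2$. There are a number $h_0$ and a subset $S_1\subseteq S$ with $|S_1|\ge|S|/(1+2DL/\tau)$, such that $h_0-\tau\le h\le h_0$ on $S_1$.

For distinct $x,y\in S_1$ put
\[
u(x,y)=2\bigl(h_0-h(\lca(x,y))\bigr),
\]
where $\lca$ denotes the least common ancestor. Then $u$ is an ultrametric, and
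\[
d\le d_T\le u\le d_T+2\tau\le D'd
\]
on pairs of distinct points. Hence $|S_1|\le|X|^{1-H(2/D)+2\eta/3}$. The factor $1+2DL/\tau$ does not depend on $|X|$, so it is at most $|X|^{\eta/3}$ once $X$ is large enough.
\end{proof}

\end{document}
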